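\documentclass[11pt,twoside,a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\divg}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[HyperCR Toda spaces]{HyperCR Toda spaces and a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Calderbank and Tod's classification of the
Einstein-Weyl spaces which are both Toda and hyperCR. The divergence of one
congruence and the twist of the other combine into a complex function $\rho$,
and the hyperCR condition says exactly that $\rho$ is transversally holomorphic
with $\rho_z+\rho^2=0$. The arbitrary holomorphic function in the
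classification is $1/\rho-z$.
\end{abstract}
\maketitle

\section{Introduction}

The $\mathrm{SU}(\infty)$ Toda field equation governs scalar-flat K\"ahler
metrics with a Killing field~\cite{LeBrun}, and each of its solutions
determines a three dimensional Einstein-Weyl space~\cite{Ward}. A second class
of Einstein-Weyl spaces, the hyperCR spaces, plays the same role for
hypercomplex $4$-manifolds with a triholomorphic symmetry~\cite{GT}. Calderbank
and Tod~\cite{CT} determined the intersection of the two classes, and used it
to construct selfdual Einstein metrics depending on a holomorphic function. Our
purpose is to give a simpler proof of their classification. We first fix the
terminology, working in a gauge throughout.

\begin{defn}
A \emph{Weyl structure} on an oriented $3$-manifold $B$ is a Riemannian metric
$g$ together with a $1$-form $\omega$, up to the gauge changes
$(g,\omega)\mapsto(e^{2\phi}g,\omega-d\phi)$. It determines a torsion-free
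connection $D$ with $Dg=-2\omega\otimes g$, and is \emph{Einstein-Weyl} if the
symmetrized Ricci tensor of $D$ is a pointwise multiple of $g$. We write
$\scal^D$ for the $g$-trace of this tensor.
\end{defn}

On weightless vector fields $D$ induces the metric connection
$$D^0_XY=\nabla^g_XY+\omega(Y)X-g(X,Y)\,\omega^\sharp.$$

\begin{defn}
A unit vector field $\chi$ is a \emph{shear-free geodesic congruence}, with
\emph{divergence} $\tau$ and \emph{twist} $\kappa$, if
$$D^0_X\chi=\tau\bigl(X-g(X,\chi)\chi\bigr)+\kappa\,\chi\times X.$$
An Einstein-Weyl space is \emph{Toda} if it carries such a congruence with
$\tau$ arbitrary and $\kappa=0$, and \emph{hyperCR} if it carries one with
$\kappa$ arbitrary and $\tau=0$.
\end{defn}

As in~\cite{CT}, we treat these as local conditions, and we start from the
standard description of each. By results of Ward~\cite{Ward} and
Tod~\cite{Tod}, the Toda Einstein-Weyl spaces are precisely those given locally
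by
\begin{equation}\label{Toda}
\begin{gathered}
g=e^u(dx^2+dy^2)+dz^2,\qquad \omega=-u_z\,dz,\\
u_{xx}+u_{yy}+(e^u)_{zz}=0.
\end{gathered}
\end{equation}
Here $\partial_z$ is the given Toda congruence, and its divergence is
$-\frac12u_z$. By a result of Gauduchon and Tod~\cite{GT} (see
also~\cite[\S3]{CP}), an Einstein-Weyl space is hyperCR, with twist $\kappa$,
if and only if
\begin{equation}\label{hCR}
d\kappa-\kappa\,\omega=\tfrac12\,{*d\omega},\qquad
\kappa^2=\tfrac16\scal^D.
\end{equation}
(We use the usual Riemannian star operator, which on $2$-forms is minus that
of~\cite{CP,CT}.) The classification is as follows.

\begin{thm}[Calderbank--Tod~\cite{CT}]\label{Main}
Let $h$ be holomorphic on an open subset $U$ of the unit sphere $(S^2,g_{S^2})$.
Then
\begin{equation}\label{CTform}
g=|z+h|^2g_{S^2}+dz^2,\qquad
\omega=-\frac{2z+h+\overline h}{|z+h|^2}\,dz
\end{equation}
is a hyperCR Einstein-Weyl structure on $\{z+h\neq0\}\subset U\times\R$, with
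Toda congruence $\partial_z$.

Conversely, let $\chi$ be a Toda congruence on a connected hyperCR
Einstein-Weyl space $B$. Then either $B$ is flat and $\chi$ is parallel, or,
away from isolated geodesics of $\chi$, $B$ is locally of the
form~\eqref{CTform} with $\chi=\partial_z$.
\end{thm}

The isolated geodesics are tacitly removed in~\cite{CT}, where a nonconstant
holomorphic function is taken as a coordinate. We shall see that they do occur,
and that they are the poles of $h$.

The proof in~\cite{CT}, which is the only one we know of, eliminates $\kappa$
from the first equation of~\eqref{hCR} and finds that $e^u$ is quadratic in
$z$. The Toda equation then splits into a Liouville equation and an
overdetermined system of four further second order equations. This system is
solved case by case, the separable solutions being handled by an earlier
classification, and the remaining equations for $\kappa$ are checked at the
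end. We instead keep $\kappa$, and use both equations of~\eqref{hCR} from the
outset. Together they are a Cauchy-Riemann equation and an elementary ordinary
differential equation for one complex function. The overdetermined system never
appears, the separable solutions need no special treatment, and one calculation
gives both halves of the theorem.

Combining the divergence and twist of a \emph{single} congruence into a complex
function obeying a Riccati equation is familiar from the Sachs equations of
relativity, and was carried over to Weyl geometry in~\cite[\S3]{CP}. Here the
two parts come from different congruences. Martina, Sheftel and
Winternitz~\cite{MSW} later obtained the solutions of~\cite{CT} from an Ansatz
in the method of group foliation. A holomorphic quantity equivalent to ours,
written in terms of $u$ alone, occurs in section~7 of their paper, though not
in connection with hyperCR structures.

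Section~\ref{proof} contains the whole proof of Theorem~\ref{Main}. The last
two sections are complements. In section~\ref{gauss} we identify the sphere as
the target of a Gauss map and write down the hyperCR congruences globally, and
in section~\ref{rems} we describe the isolated geodesics.

\section{The Riccati equation}\label{proof}

Consider a Toda space~\eqref{Toda}, with $(x,y,z)$ positively oriented,
$\zeta=x+iy$ ranging over a disc and $z$ over an interval. The standard
formulae for scalar curvature give
\begin{align*}
\scal^g&=-e^{-u}(u_{xx}+u_{yy})-2u_{zz}-\tfrac32u_z^2=-u_{zz}-\tfrac12u_z^2,\\
\scal^D&=\scal^g-4\divg\omega-2|\omega|^2=3u_{zz}+\tfrac32u_z^2,
\end{align*}
where we have used the Toda equation and $\divg\omega=-u_{zz}-u_z^2$. Since
$*d\omega=-u_{yz}\,dx+u_{xz}\,dy$, the hyperCR condition~\eqref{hCR} reads
$$\kappa_x=-\tfrac12u_{yz},\qquad \kappa_y=\tfrac12u_{xz},\qquad
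\kappa_z+u_z\kappa=0,\qquad \tfrac12u_{zz}+\tfrac14u_z^2-\kappa^2=0.$$
Now put
$$\rho=\tfrac12u_z+i\kappa.$$
The first two equations are the Cauchy-Riemann equations for $\rho$, and the
left hand sides of the last two are the imaginary and real parts of
$\rho_z+\rho^2$. Hence~\eqref{hCR} is \emph{equivalent} to
\begin{equation}\label{Riccati}
\rho_{\bar\zeta}=0,\qquad \rho_z+\rho^2=0.
\end{equation}

Suppose that~\eqref{Riccati} holds. By the second equation, $\rho$ vanishes
either everywhere or nowhere on each $z$-line. By the first, the lines on which
it vanishes are isolated unless $\rho\equiv0$. The zeros of $\rho$ are the
common zeros of $D^0\chi$ and $\scal^D$, so they do not depend on the chart,
and the same alternative holds throughout the connected manifold $B$.

If $\rho\equiv0$, then $u_z=0$, so $\omega=0$ and $u$ is harmonic by the Toda
equation. Thus $g$ is flat and $\partial_z$ is parallel.

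Otherwise, near any line on which $\rho\neq0$, the equations~\eqref{Riccati}
say that $h=1/\rho-z$ is a holomorphic function of $\zeta$ alone. Integrating
$u_z=2\Re\rho=(\log|z+h|^2)_z$, we obtain
\begin{equation}\label{soln}
e^u=|z+h|^2e^{f(x,y)}.
\end{equation}
For any $u$ of this form, $\log|z+h|^2$ is harmonic in $(x,y)$, and so
\begin{equation}\label{curv}
u_{xx}+u_{yy}+(e^u)_{zz}=f_{xx}+f_{yy}+2e^f=2e^f(1-K),
\end{equation}
where $K$ is the Gauss curvature of $e^f|d\zeta|^2$. Therefore $K=1$, and this
metric is locally isometric to $g_{S^2}$. The isometry may be chosen to
preserve orientation, and is then holomorphic. This gives~\eqref{CTform}.

In the other direction, given $h$, write $g_{S^2}=e^f|d\zeta|^2$ in a
holomorphic coordinate and define $u$ by~\eqref{soln}. It solves the Toda
equation by~\eqref{curv}, so~\eqref{CTform} is a Toda Einstein-Weyl space. The
function $\rho=1/(z+h)$ has real part $\frac12u_z$ and
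satisfies~\eqref{Riccati}, so the space is hyperCR with $\kappa=\Im\rho$. This
proves Theorem~\ref{Main}.\qed

\section{The Gauss map}\label{gauss}

Calderbank and Tod close their paper by observing that the space of Toda
geodesics seems to carry a natural spherical metric. The function $\rho$
explains why. Recall from~\cite{GT} and~\cite[\S3]{CP} that when $\kappa$
solves~\eqref{hCR} on an Einstein-Weyl space, the metric connection
$$\nabla_XY=D^0_XY+\kappa\,X\times Y$$
is flat. Its parallel unit vector fields are the hyperCR congruences with twist
$\kappa$. In the gauge~\eqref{Toda} we have $\nabla_{\partial_z}\partial_z=0$,
while for $X$ orthogonal to $\partial_z$,
$$\nabla_X\partial_z=-\tfrac12u_zX-\kappa\,\partial_z\times X.$$

Choose locally a parallel oriented orthonormal coframe, regarded as an
$\R^3$-valued $1$-form $\sigma$, and let $n=\sigma(\partial_z)\in S^2$ be the
\emph{Gauss map} of the Toda congruence. Write $\sigma=n\,dz+\theta$, so that
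$\theta$ takes values in $T_nS^2$, on which $i$ acts by $v\mapsto n\times v$.
The formulae for $\nabla\partial_z$ become
\begin{equation}\label{dn}
dn=-\rho\,\theta.
\end{equation}
Since $\theta(\partial_z)=0$ and $\theta(\partial_y)=i\theta(\partial_x)$, the
map $n$ is a holomorphic function of $\zeta$ alone, and
\begin{equation}\label{pull}
n^*g_{S^2}=|\rho|^2e^u|d\zeta|^2.
\end{equation}
The right hand side is the metric $e^f|d\zeta|^2$ of section~\ref{proof}, so
the Gauss map supplies the isometry used there. (For congruences in $\R^3$ and
$S^3$, holomorphic Gauss maps appear in the work of Baird and Wood~\cite{BW}.)

On the space~\eqref{CTform}, equation~\eqref{pull} says that $n$ is an oriented
local isometry of $S^2$, hence locally a rotation. After rotating $\sigma$, we
may take $n$ to be the projection $U\times\R\to U\subset S^2$, and
then~\eqref{dn} gives
$$\sigma=n\,dz-(z+\Re h)\,dn-(\Im h)\,n\times dn.$$
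This expression makes sense on all of $\{z+h\neq0\}$, and we have just seen
that it is parallel near each point. The hyperCR congruences, which are dual to
$\langle a,\sigma\rangle$ for $a\in S^2$, therefore exist globally, whatever
the topology of the domain.

\section{Additional remarks}\label{rems}

It remains to describe $B$ near an isolated geodesic on which $\rho$ vanishes.
There $h=1/\rho-z$ is meromorphic with a pole, while the Gauss map is still
holomorphic and, by~\eqref{pull}, its derivative has a zero of the same order.
The identity
$$g=|z+h|^2\,n^*g_{S^2}+dz^2$$
extends across the geodesic by continuity, as does the formula for $\omega$.
Thus, apart from the parallel congruence on flat space, \eqref{CTform}
describes a hyperCR Toda space near \emph{every} point, provided that $h$ is
allowed to live on a surface branched over $S^2$, with poles cancelling the
branch points.

For example, if $n$ is $\zeta\mapsto\zeta^2$ in a stereographic coordinate and
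$h=1/\zeta$, then
$$e^u=\frac{16\,|1+z\zeta|^2}{(1+|\zeta|^4)^2},\qquad
\rho=\frac{\zeta}{1+z\zeta}.$$
These are smooth across $\zeta=0$, and satisfy the Toda equation
and~\eqref{Riccati}. Here $\rho$ vanishes along $\zeta=0$, whereas
in~\eqref{CTform} it vanishes nowhere. Hence the isolated geodesics cannot be
omitted from the statement of Theorem~\ref{Main}.

\end{document}
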